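\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[all]{xy}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\cS}{\mathcal S}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{question}[equation]{Question}
\newtheorem{problem}[equation]{Problem}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\title{Monotone assignments and the reflection of point-countable bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove in ZFC that, for first countable spaces, the existence of a point-countable base does not reflect to subspaces of cardinality $\omega_1$. The counterexample is a zero-dimensional Moore space which is not meta-Lindel\"of, although each of its subspaces of density at most $\omega_1$ has a point-countable base. Its cardinality is $\omega_2$, the least possible. The small subspaces are controlled by a monotone assignment of external bases which is generated by pairs of points. Consequently, a strongly monotonically monolithic space need not have a point-countable base, or even the Collins--Roscoe property. We also give a paracompact counterexample, and counterexamples all of whose bases have arbitrarily large order. In the positive direction, a strongly monotonically monolithic space has a point-countable base if its local density is at most $\omega_1$.
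\end{abstract}

\maketitle

\section{Preliminaries and Introduction}

All spaces are assumed to be Tychonoff. We write $\tau(X)$ for the topology of a space $X$, $d(X)$ for its density and $\mathfrak c$ for $2^\omega$. The families of finite subsets of $X$ and of subsets of cardinality at most $\lambda$ are $[X]^{<\omega}$ and $[X]^{\leq\lambda}$. The set of functions from an ordinal $\alpha$ to a set $A$ is ${}^{\alpha}A$, and ${}^{<\kappa}A=\bigcup_{\alpha<\kappa}{}^{\alpha}A$. The length of a finite sequence $\sigma$ is $|\sigma|$. The {\it order} of a family of sets at a point is the number of its members containing that point, and the family is {\it point-countable} if its order is countable everywhere. A space is {\it meta-Lindel\"of} if each open cover has a point-countable open refinement. Every subspace of a space with a point-countable base is meta-Lindel\"of. A family $\mathcal B\subseteq\tau(X)$ is an {\it external base} of a set $A\subseteq X$ if it contains a local base of $X$ at each point of $A$. A {\it Moore space} is a regular space with a development. For other topological notions we refer to \cite{eng}.

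\medskip

A reflection theorem derives a property of a space from the same property of its small subspaces. The best known one is due to A. Dow \cite{dow1}: a countably compact space is metrizable if all its subspaces of cardinality at most $\omega_1$ are metrizable. P. Hamburger's question, whether this can consistently hold for all first countable spaces, has the following companion (for the background of these questions see \cite{dow2}, \cite{bal} and \cite{tall}).

\begin{problem}\label{PREF}
Is it consistent that a first countable space has a point-countable base whenever each of its subspaces of cardinality at most $\omega_1$ has one?
\end{problem}

A. Hajnal and I. Juh\'asz \cite{hj} considered a stationary subset of $\omega_2$ which consists of ordinals of countable cofinality and does not reflect. Its small subspaces are metrizable, and it has no point-countable base. Such sets exist in the constructible universe, but their existence is not provable in ZFC if a Mahlo cardinal is consistent. There are also several positive results. A. Dow, F. D. Tall and W. Weiss \cite{dtw} obtained reflection theorems for subspaces of cardinality less than $\mathfrak c$ by adding supercompact many Cohen reals. Z. Balogh \cite{bal} proved in ZFC that point-countable bases do reflect in regular spaces of density at most $\omega_1$. S. Fuchino, I. Juh\'asz, L. Soukup, Z. Szentmikl\'ossy and T. Usuba \cite{frp} showed that, under the Fodor-type Reflection Principle, the meta-Lindel\"of property reflects in locally separable spaces of countable tightness. To our knowledge, all earlier counterexamples need an additional axiom. We shall give one in ZFC, so the answer to Problem \ref{PREF} is negative.

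Our approach goes through the following property.

\begin{definition}{\bf\cite{tk1}}\label{DSMM}
A space $X$ is {\it strongly monotonically monolithic} if each $A\subseteq X$ can be given an external base $\mathcal O(A)$ of $\cl(A)$ in such a way that:
\begin{enumerate}[(i)]
\item $|\mathcal O(A)|\leq\max\{|A|,\omega\}$,
\item $A\subseteq B$ implies $\mathcal O(A)\subseteq\mathcal O(B)$, and
\item $\mathcal O(\bigcup_{\alpha<\lambda}A_\alpha)=\bigcup_{\alpha<\lambda}\mathcal O(A_\alpha)$ for every increasing sequence $(A_\alpha)_{\alpha<\lambda}$ with $\lambda>0$.
\end{enumerate}
\end{definition}

V. V. Tkachuk introduced this notion as a generalization of having a point-countable base. It is close to an older one. A space $X$ has the {\it Collins--Roscoe property}, or satisfies (G), if there are countable families $\mathcal W(y)$ of subsets of $X$, for $y\in X$, with the following property: whenever $x\in U\in\tau(X)$, there is a neighborhood $V$ of $x$ such that for every $y\in V$ some $W\in\mathcal W(y)$ satisfies $x\in W\subseteq U$. If the families consist of open sets, then $X$ satisfies {\it open} (G). The point-countable base problem of P. J. Collins, G. M. Reed and A. W. Roscoe \cite{crr} asks whether open (G) implies the existence of a point-countable base. G. Gruenhage \cite{gru} studied the relation between (G) and monotone monolithicity. Tkachuk \cite{tk2} then showed that the version of Definition \ref{DSMM} with networks in place of bases does not imply (G), using a function space which is not first countable. As far as we know, it has remained open whether a strongly monotonically monolithic space must satisfy (G), or have a point-countable base. Our examples answer both questions in the negative. They do not settle the problem of Collins, Reed and Roscoe, or Hamburger's question.

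Monotone maps are also used in the paper \cite{gr} of S. Garc\'ia-Ferreira and R. Rojas-Hern\'andez. They describe an $\omega$-monotone map by its values on finite sets, and they close countable sets under such maps in order to build families of retractions and to recognize Corson compacta in function spaces. We apply these two devices to assignments of open sets, the second in Theorem \ref{TLOC}, and we keep track of the size of the finite sets. Singletons give exactly open (G), which implies the meta-Lindel\"of property. Pairs still control all subspaces of density at most $\omega_1$, but they no longer control the whole space.

\medskip

Section 2 contains the facts on monotone assignments and the positive results. In Section 3 we associate Moore spaces with certain set systems. A first application gives counterexamples to Problem \ref{PREF} in which the order of every base is as large as we please (Corollary \ref{CORD}). The main result, a counterexample of cardinality $\omega_2$, is Theorem \ref{TMAIN} in Section 4. It shows that the bound $\omega_1$ in Balogh's theorem is sharp for first countable spaces. In Section 5 we construct a paracompact counterexample and compare the properties under consideration.

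\section{Monotone assignments of open sets}

If $\varphi$ is a set-valued map defined on $[X]^{<\omega}$, we put
$$
\hat\varphi(A)=\bigcup\{\varphi(F):F\in[A]^{<\omega}\}\qquad\text{for } A\subseteq X.
$$
The map $\hat\varphi$ preserves inclusions and unions of nonempty chains. When $\varphi$ has countable values, the restriction of $\hat\varphi$ to $[X]^{\leq\omega}$ is $\omega$-monotone in the sense of \cite{gr}, and all $\omega$-monotone maps on $[X]^{\leq\omega}$ have this form.

\begin{definition}
A {\it base assignment} on a space $X$ is a map $\varphi:[X]^{<\omega}\to[\tau(X)]^{\leq\omega}$ such that $\hat\varphi(A)$ is an external base of $\cl(A)$ for every $A\subseteq X$. It has {\it arity} $n$ if $\varphi(F)=\emptyset$ whenever $|F|>n$.
\end{definition}

A space with a base assignment is first countable, because $\hat\varphi(\{x\})$ is countable. The next lemma is essentially contained in \cite{gru}.

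\begin{lemma}\label{LFIN}
A space is strongly monotonically monolithic iff it has a base assignment. It satisfies open {\rm (G)} iff it has a base assignment of arity $1$.
\end{lemma}

\proof
If $\varphi$ is a base assignment, then $\hat\varphi$ satisfies Definition \ref{DSMM}. Conversely, let $\mathcal O$ be as in that definition and let $\varphi$ be its restriction to the finite sets. By (ii), $\mathcal O(A)=\hat\varphi(A)$ for finite $A$. An infinite set is the union of an increasing sequence of sets of smaller cardinality. So, by (iii) and induction on $|A|$, the equality holds for all $A$.

If the families $\mathcal W(y)$ witness open (G), then $\varphi(\{y\})=\mathcal W(y)$ defines a base assignment of arity $1$. Given such an assignment $\varphi$, put $\mathcal W(y)=\hat\varphi(\{y\})$. For $x\in U\in\tau(X)$, let $A$ be the set of all $y$ such that no $W\in\mathcal W(y)$ satisfies $x\in W\subseteq U$. Then $x\notin\cl(A)$, and $V=X\setminus\cl(A)$ is the required neighborhood.
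\endproof

We need the closure operation of \cite[Section 2]{gr} for uncountable sets as well.

\begin{lemma}\label{LCLO}
Let $\lambda$ be an infinite cardinal and $\psi:[X]^{<\omega}\to[X]^{\leq\lambda}$. For every $A\subseteq X$ there is a least set $\overline\psi(A)$ among the sets $B$ with $A\cup\hat\psi(B)\subseteq B\subseteq X$. We have $|\overline\psi(A)|\leq\max\{|A|,\lambda\}$, and $\overline\psi$ preserves inclusions and unions of nonempty chains.
\end{lemma}

\proof
Put $A_0=A$ and $A_{n+1}=A_n\cup\hat\psi(A_n)$. Each finite subset of $\bigcup_nA_n$ lies in one $A_n$, so this union is the least set in question, and it has the stated size. Minimality shows that $\overline\psi$ preserves inclusions. The union of a nonempty chain of sets satisfying $\hat\psi(B)\subseteq B$ again satisfies this inclusion. By minimality once more, $\overline\psi$ preserves unions of nonempty chains.
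\endproof

For open (G) and $\lambda=\omega_1$, the following result is due to Collins, Reed and Roscoe \cite{crr}. The same shrinking argument works for any base assignment.

\begin{proposition}\label{PSMALL}
Let $X$ be strongly monotonically monolithic and let $\lambda$ be a regular uncountable cardinal. Every $Y\subseteq X$ with $d(Y)\leq\lambda$ has a base whose order at each point is less than $\lambda$. In particular, every subspace of density at most $\omega_1$ has a point-countable base.
\end{proposition}

\proof
Fix a base assignment $\varphi$ on $X$. We may assume that $Y\neq\emptyset$. Choose a dense subset $\{d_\xi:\xi<\lambda\}$ of $Y$, allowing repetitions. For $\alpha<\lambda$ put $D_\alpha=\{d_\xi:\xi<\alpha\}$ and
$$
\mathcal B_\alpha=\{(W\cap Y)\setminus\cl(D_\alpha):W\in\hat\varphi(D_{\alpha+1})\}.
$$
We show that $\mathcal B=\bigcup_{\alpha<\lambda}\mathcal B_\alpha$ works. Let $y\in Y$. Since $X$ is first countable and $\lambda$ is regular and uncountable, there is a least $\beta<\lambda$ with $y\in\cl(D_\beta)$. Note that $\beta>0$.

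If $\alpha\geq\beta$, then no member of $\mathcal B_\alpha$ contains $y$. Hence the order of $\mathcal B$ at $y$ is at most $\max\{|\beta|,\omega\}<\lambda$.

Now let $y\in U\in\tau(X)$. There are a finite set $F\subseteq D_\beta$ and $W\in\varphi(F)$ with $y\in W\subseteq U$. Take $\alpha<\beta$ such that $F\subseteq D_{\alpha+1}$. By the choice of $\beta$, the set $(W\cap Y)\setminus\cl(D_\alpha)\in\mathcal B_\alpha$ contains $y$, and it is included in $U$.
\endproof

Closing off turns this into a local statement.

\begin{theorem}\label{TLOC}
Let $X$ be strongly monotonically monolithic. If every point of $X$ has an open neighborhood of density at most $\omega_1$, then $X$ has a point-countable base.
\end{theorem}

\proof
Fix a base assignment $\varphi$. Let $\mathcal U$ be the family of open sets of density at most $\omega_1$. It covers $X$ and is closed under open subsets. For $W\in\mathcal U$ choose a dense set $D_W\subseteq W$ with $|D_W|\leq\omega_1$. Define
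$$
\psi(F)=\bigcup\{D_W:W\in\varphi(F)\cap\mathcal U\}\quad\text{and}\quad H(A)=\cl(\overline\psi(A))
$$
for $F\in[X]^{<\omega}$ and $A\subseteq X$.\medskip

\textbf{Claim.} $H(A)=\bigcup\big(\hat\varphi(\overline\psi(A))\cap\mathcal U\big)$ for every $A\subseteq X$.\medskip

{\it Proof of the Claim.} If $W\in\hat\varphi(\overline\psi(A))\cap\mathcal U$, then $D_W\subseteq\overline\psi(A)$, so $W\subseteq\cl(D_W)\subseteq H(A)$. If $x\in H(A)$, choose $U\in\mathcal U$ containing $x$. Some $W\in\hat\varphi(\overline\psi(A))$ satisfies $x\in W\subseteq U$, and then $W\in\mathcal U$.\medskip

By the Claim and Lemma \ref{LCLO}, each $H(A)$ is clopen and $H$ preserves unions of nonempty chains. We prove by induction on $|A|$ that $H(A)$ has a point-countable base. If $|A|\leq\omega_1$, then $d(H(A))\leq\omega_1$ and Proposition \ref{PSMALL} applies. Otherwise, let $\lambda=|A|$, enumerate $A$ in type $\lambda$, and let $A_\alpha$ consist of the first $\alpha$ elements. The clopen sets $H(\emptyset)$ and $H(A_{\alpha+1})\setminus H(A_\alpha)$, for $\alpha<\lambda$, form a partition of $H(A)$. Each has a point-countable base by the inductive hypothesis, and therefore so does $H(A)$. Finally, $X=H(X)$.
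\endproof

\section{Level systems and Moore spaces}

Our Moore spaces consist of a closed discrete set together with isolated points. They are described by the following data.

\begin{definition}\label{DLS}
A {\it level system} $\cS$ consists of two disjoint sets $Y$ and $P$, a function $\ell:P\to\omega$, and sets $S_p\subseteq Y$ for $p\in P$, such that:
\begin{enumerate}[(i)]
\item for distinct $x,x'\in Y$, the set $\{\ell(p):x,x'\in S_p\}$ is finite, and
\item $S_p\cap S_q$ is countable whenever $\ell(p)\neq\ell(q)$.
\end{enumerate}
Let $\kappa$ be an uncountable cardinal. The system is {\it $\kappa$-unbounded} if for every $n:Y\to\omega$ there is $p\in P$ with
$$
|\{x\in S_p:n(x)\leq\ell(p)\}|\geq\kappa.
$$
\end{definition}

We call $\ell(p)$ the {\it level} of $p$. No restriction is placed on the intersection of two sets of the same level. Let $X(\cS)$ be the set $Y\cup P$ with the topology in which the points of $P$ are isolated and the sets
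$$
U_k(x)=\{x\}\cup\{p\in P:x\in S_p\text{ and }\ell(p)\geq k\},\qquad k\in\omega,
$$
form a local base at $x\in Y$. The sets $U_k(x)$ and $\{p\}$ will be called {\it basic}.

\begin{proposition}\label{PMOORE}
For every level system $\cS$, the space $X(\cS)$ is a zero-dimensional, locally metrizable Moore space with a base assignment of arity $2$.
\end{proposition}

\proof
If $x,x'\in Y$ are distinct, then (i) gives $U_0(x)\cap U_k(x')=\emptyset$ for large $k$. So every $U_k(x)$ is closed. Every $\{p\}$ is closed too, since $p\notin U_{\ell(p)+1}(x)$ for all $x\in Y$. Each point is the intersection of its basic neighborhoods, so the space is Hausdorff and zero-dimensional.

Consider the open covers
$$
\mathcal G_k=\{U_k(x):x\in Y\}\cup\{\{p\}:p\in P\}.
$$
The star of $x\in Y$ with respect to $\mathcal G_k$ is $U_k(x)$, and the star of $p\in P$ is $\{p\}$ once $k>\ell(p)$. Thus these covers form a development. To metrize $U_0(x)$, put $w(x)=0$ and $w(p)=2^{-\ell(p)}$, and let the distance between distinct points $u,v$ be $\max\{w(u),w(v)\}$.

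Now define $\varphi(\{p\})=\{\{p\}\}$ for $p\in P$, $\varphi(\{x\})=\{U_k(x):k\in\omega\}$ for $x\in Y$, and
$$
\varphi(\{p,q\})=\{U_k(x):x\in S_p\cap S_q,\ k\in\omega\}\quad\text{if $p,q\in P$ and $\ell(p)\neq\ell(q)$}.
$$
All other values of $\varphi$ are empty. By (ii), the values are countable. Let $x\in\cl(A)$. If $x\in A$, then $\varphi(\{x\})\subseteq\hat\varphi(A)$ is a local base at $x$. If $x\notin A$, then $x\in Y$, and $A$ contains points $p\in P$ of arbitrarily large level with $x\in S_p$. Choose two such points $p,q$ of different levels. Then $\varphi(\{p,q\})\subseteq\hat\varphi(A)$ contains a local base at $x$.
\endproof

\begin{proposition}\label{PBAD}
If the level system $\cS$ is $\kappa$-unbounded, then:
\begin{enumerate}[(a)]
\item every open refinement of the cover $\mathcal G_0$ has order at least $\kappa$ at some point, and hence so does every base of $X(\cS)$;
\item $X(\cS)$ does not have the Collins--Roscoe property.
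\end{enumerate}
\end{proposition}

\proof
(a) Let $\mathcal V$ be an open refinement of $\mathcal G_0$. For $x\in Y$ choose $V_x\in\mathcal V$ and $n(x)\in\omega$ with $U_{n(x)}(x)\subseteq V_x$. The only member of $\mathcal G_0$ containing $x$ is $U_0(x)$, so $V_x\cap Y=\{x\}$. Hence the sets $V_x$ are pairwise distinct. The point $p$ given by $\kappa$-unboundedness belongs to $U_{n(x)}(x)$, and so to $V_x$, for at least $\kappa$ many $x$. The second assertion follows because every base contains a refinement of $\mathcal G_0$.

(b) Suppose that the families $\mathcal W(y)$ witness (G). For $x\in Y$ choose $n(x)$ so that for every $y\in U_{n(x)}(x)$ some $W\in\mathcal W(y)$ satisfies $x\in W\subseteq U_0(x)$. Such a set $W$ meets $Y$ exactly in $\{x\}$. If $p$ is given by $\kappa$-unboundedness, then $\mathcal W(p)$ is uncountable, a contradiction.
\endproof

It remains to find unbounded systems. The first construction is the familiar diagonal argument along a branch of a tree.

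\begin{theorem}\label{TTREE}
For every regular uncountable cardinal $\kappa$ there is a $\kappa$-unbounded level system with $Y={}^{<\kappa}\omega$.
\end{theorem}

\proof
Let $P={}^{\kappa}\omega\times\omega$, and put
$$
\ell(b,m)=m\quad\text{and}\quad S_{(b,m)}=\{b\rest\alpha:\alpha<\kappa\text{ and }b(\alpha)=m\}.
$$
If $s,t$ are distinct members of $S_{(b,m)}$, then one of them properly extends the other, say $s\subsetneq t$. Then $m=t(\dom s)$, so $m$ is determined by $s$ and $t$. This gives (i).

If $t\in S_{(b,m)}\cap S_{(c,l)}$ and $m\neq l$, then $b$ and $c$ extend $t$ and differ at $\dom t$. So $t$ is their longest common initial segment. Thus the intersection has at most one element, which gives (ii).

Given $n:Y\to\omega$, define $b\in{}^{\kappa}\omega$ recursively by $b(\alpha)=n(b\rest\alpha)$. Some value $m$ is taken by $b$ exactly $\kappa$ many times. Then $|S_{(b,m)}|=\kappa$, and $n(t)=m=\ell(b,m)$ for all $t\in S_{(b,m)}$.
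\endproof

Lemma \ref{LFIN} and Propositions \ref{PSMALL}, \ref{PMOORE} and \ref{PBAD} now give the following result.

\begin{corollary}\label{CORD}
For every regular uncountable cardinal $\kappa$ there is a zero-dimensional, strongly monotonically monolithic Moore space $X$ such that:
\begin{enumerate}[(a)]
\item every subspace of density at most $\omega_1$ has a point-countable base;
\item every subspace of density at most $\kappa$ has a base of order less than $\kappa$ at each point; and
\item every base of $X$ has order at least $\kappa$ at some point.
\end{enumerate}
\end{corollary}

\section{A counterexample of cardinality $\omega_2$}

For $\kappa=\omega_1$ the preceding space has cardinality $2^{\omega_1}$, because each function $n$ is defeated by a branch made for it. In this section we defeat all functions $n$ with only $\omega_2$ many sets. We need two lemmas. The first is the usual construction of a coherent sequence, carried out one cardinal higher (compare \cite{tod}).

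\begin{lemma}\label{LCOH}
There are functions $e_\beta:\beta\to\omega_1$, for $\beta<\omega_2$, such that:
\begin{enumerate}[(a)]
\item $\{\alpha<\beta:e_\beta(\alpha)\leq\xi\}$ is countable for each $\xi<\omega_1$, and
\item $\{\alpha<\gamma:e_\beta(\alpha)\neq e_\gamma(\alpha)\}$ is countable whenever $\gamma<\beta$.
\end{enumerate}
\end{lemma}

\proof
We proceed by recursion. Let $e_0=\emptyset$, and let $e_{\beta+1}$ extend $e_\beta$ with $e_{\beta+1}(\beta)=0$. For a limit ordinal $\beta$, choose a continuous increasing sequence $(\beta_i)_{i<\cf\beta}$ cofinal in $\beta$ with $\beta_0=0$. Since $\cf\beta\leq\omega_1$, we may put
$$
e_\beta(\alpha)=\max\{i,e_{\beta_{i+1}}(\alpha)\}\qquad\text{for }\beta_i\leq\alpha<\beta_{i+1}.
$$
If $e_\beta(\alpha)\leq\xi$, then $i\leq\xi$ and $e_{\beta_{i+1}}(\alpha)\leq\xi$. So (a) follows from the inductive hypothesis. An ordinal $\gamma<\beta$ meets only countably many of the intervals $[\beta_i,\beta_{i+1})$. On each of them, $e_\beta$ differs from $e_{\beta_{i+1}}$ at countably many points, by (a) for $\beta_{i+1}$. Moreover, $e_{\beta_{i+1}}$ differs from $e_\gamma$ at countably many points of their common domain. This proves (b).
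\endproof

The second lemma lets us pass from the values in $\omega_1$ to levels in $\omega$. The sequences $y_\alpha$ in its statement will make the space Hausdorff. From now on
$$
E=\{\alpha<\omega_2:\cf\alpha=\omega\}.
$$

\begin{lemma}\label{LKEY}
There are pairwise distinct sequences $y_\alpha\in{}^{\omega}\omega_2$, for $\alpha\in E$, and functions $z_\xi:\omega_1\to\omega$, for $\xi<\omega_1$, with the following property. For every $n:E\times\omega_1\to\omega$ there are a set $A\subseteq E$ of cardinality $\omega_1$, an ordinal $\nu<\omega_1$ and a countable set $\Sigma\subseteq{}^{<\omega}\omega_2$ such that, whenever $\alpha\in A$ and $\nu\leq\xi<\omega_1$, some $j<\nu$ satisfies
\begin{equation}\label{EKEY}
n(\alpha,j)\leq z_\xi(j)\quad\text{and}\quad y_\alpha\rest z_\xi(j)\in\Sigma.
\end{equation}
\end{lemma}

\proof
Given any $n:E\times\omega_1\to\omega$, we can choose for each $\alpha\in E$ a number $k_\alpha$ and a countably infinite set $J_\alpha\subseteq\omega_1$ such that $n(\alpha,j)=k_\alpha$ for all $j\in J_\alpha$. We use this notation in both of the following cases.\medskip

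{\it Case 1.} $\mathfrak c\geq\omega_2$. Take pairwise distinct $y_\alpha\in{}^{\omega}2$, and let $z_\xi$ be any function whose restriction to $\xi$ is one-to-one.

Let $n$ be given. Since $|E|=\omega_2$, there are $\nu<\omega_1$ and a set $A\subseteq E$ of cardinality $\omega_1$ such that $J_\alpha\subseteq\nu$ for all $\alpha\in A$. Put $\Sigma={}^{<\omega}2$. If $\alpha\in A$ and $\xi\geq\nu$, then $z_\xi$ is one-to-one on the infinite set $J_\alpha$. Hence $z_\xi(j)\geq k_\alpha$ for some $j\in J_\alpha$, and this $j$ satisfies \eqref{EKEY}.\medskip

{\it Case 2.} $\mathfrak c=\omega_1$. Let $y_\alpha$ be an increasing sequence cofinal in $\alpha$. These sequences have distinct suprema. For the functions $z_\xi$ we use a classical construction going back to Sierpi\'nski \cite{sie}. List the countably infinite subsets of $\omega_1$ as $\{L_\eta:\eta<\omega_1\}$. For a fixed $\xi<\omega_1$ the set $\xi\times\omega$ is countable, so we can pick pairwise distinct points $j_{\eta,m}\in L_\eta$ for $(\eta,m)\in\xi\times\omega$. Let $z_\xi(j_{\eta,m})=m$, and let $z_\xi$ vanish elsewhere. Then
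$$
z_\xi(L_\eta)=\omega\qquad\text{whenever }\eta<\xi.
$$

Let $n$ be given. The set $E$ is stationary in $\omega_2$ and there are only $\omega_1$ possible pairs $(k_\alpha,J_\alpha)$. So this pair has a constant value $(k,L_\eta)$ on a stationary subset of $E$. Applying the Pressing Down Lemma $k$ times, we find a smaller stationary set on which $y_\alpha\rest k$ has a constant value $\sigma$. Let $A$ be a subset of it of cardinality $\omega_1$, put $\Sigma=\{\sigma\}$, and choose $\nu<\omega_1$ with $\eta<\nu$ and $L_\eta\subseteq\nu$. If $\xi\geq\nu$, then $z_\xi(j)=k$ for some $j\in L_\eta$. This $j$ satisfies \eqref{EKEY} for every $\alpha\in A$.
\endproof

We can now prove the main result.

\begin{theorem}\label{TMAIN}
There is a zero-dimensional, locally metrizable Moore space $X$ of cardinality $\omega_2$ such that:
\begin{enumerate}[(a)]
\item $X$ has a base assignment of arity $2$, and so it is strongly monotonically monolithic;
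\item every subspace of $X$ of density at most $\omega_1$ has a point-countable base; and
\item $X$ is not meta-Lindel\"of and does not have the Collins--Roscoe property. In particular, it has no point-countable base.
\end{enumerate}
\end{theorem}

\proof
By Lemma \ref{LFIN} and Propositions \ref{PSMALL}, \ref{PMOORE} and \ref{PBAD}, it suffices to find an $\omega_1$-unbounded level system with $|Y\cup P|=\omega_2$. Take $e_\beta$ from Lemma \ref{LCOH}, and $y_\alpha$ and $z_\xi$ from Lemma \ref{LKEY}. Let
$$
Y=E\times\omega_1,\qquad P=\omega_2\times\omega_1\times{}^{<\omega}\omega_2,\qquad\ell(\beta,j,\sigma)=|\sigma|,
$$
where $Y$ and $P$ are regarded as disjoint, and define
$$
S_{(\beta,j,\sigma)}=\big\{(\alpha,j):\alpha\in E\cap\beta,\ \sigma\subseteq y_\alpha\text{ and }z_{e_\beta(\alpha)}(j)=|\sigma|\big\}.
$$

\textbf{Claim 1.} This is a level system.\medskip

{\it Proof of Claim 1.} Two distinct members of $S_{(\beta,j,\sigma)}$ have the form $(\alpha,j)$ and $(\alpha',j)$ with $\alpha\neq\alpha'$. Then $\sigma$ is a common initial segment of the distinct sequences $y_\alpha$ and $y_{\alpha'}$. This bounds $|\sigma|$ in terms of $\alpha$ and $\alpha'$, and gives (i) of Definition \ref{DLS}.

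For (ii), let $|\sigma|\neq|\sigma'|$ and $(\alpha,i)\in S_{(\beta,j,\sigma)}\cap S_{(\beta',j',\sigma')}$. Then $i=j=j'$ and
$$
z_{e_\beta(\alpha)}(j)=|\sigma|\neq|\sigma'|=z_{e_{\beta'}(\alpha)}(j).
$$
Hence $e_\beta(\alpha)\neq e_{\beta'}(\alpha)$. By Lemma \ref{LCOH}(b), only countably many $\alpha$ have this property.\medskip

\textbf{Claim 2.} The system is $\omega_1$-unbounded.\medskip

{\it Proof of Claim 2.} Let $n:Y\to\omega$, and take $A$, $\nu$ and $\Sigma$ as in Lemma \ref{LKEY}. Choose $\beta<\omega_2$ with $A\subseteq\beta$. By Lemma \ref{LCOH}(a), the set
$$
A'=\{\alpha\in A:e_\beta(\alpha)\geq\nu\}
$$
is uncountable. For $\alpha\in A'$ apply \eqref{EKEY} with $\xi=e_\beta(\alpha)$. We obtain $j_\alpha<\nu$ and $\sigma_\alpha\in\Sigma$ such that
$$
\sigma_\alpha\subseteq y_\alpha\quad\text{and}\quad n(\alpha,j_\alpha)\leq z_{e_\beta(\alpha)}(j_\alpha)=|\sigma_\alpha|.
$$
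Since $\nu\times\Sigma$ is countable, $(j_\alpha,\sigma_\alpha)$ has a constant value $(j,\sigma)$ for uncountably many $\alpha\in A'$. Put $p=(\beta,j,\sigma)$. For each of these $\alpha$ we have $(\alpha,j)\in S_p$ and $n(\alpha,j)\leq\ell(p)$.
\endproof

\begin{corollary}\label{CREF}
Problem \ref{PREF} has a negative answer, even for Moore spaces of cardinality $\omega_2$. The same holds for the corresponding problems on the meta-Lindel\"of property and the Collins--Roscoe property.
\end{corollary}

\proof
Let $X$ be as in Theorem \ref{TMAIN}. A subspace of cardinality at most $\omega_1$ has a point-countable base $\mathcal B$. Hence it is meta-Lindel\"of, and the families $\mathcal W(y)=\{B\in\mathcal B:y\in B\}$ witness (G). The space $X$ has none of these three properties.
\endproof

Clearly no counterexample to Problem \ref{PREF} has smaller cardinality. By Theorem \ref{TLOC}, a strongly monotonically monolithic counterexample cannot even have smaller local density. Our argument gives no information one cardinal higher.

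\begin{question}
Is it consistent that a first countable space has a point-countable base whenever each of its subspaces of cardinality at most $\omega_2$ has one?
\end{question}

\section{A paracompact counterexample}

The spaces constructed so far fail a weak covering property. In this section we show that paracompactness does not restore reflection. The idea is to make the non-isolated points concentrate around a set of reals, as in E. Michael's use of Bernstein sets \cite{mic}.

\begin{theorem}\label{TPARA}
There is a zero-dimensional, paracompact, first countable space $Z$ with a base assignment of arity $2$ and no point-countable base. Every subspace of $Z$ of density at most $\omega_1$ has a point-countable base.
\end{theorem}

\proof
For $\sigma\in{}^{<\omega}2$, let $[\sigma]$ be the set of extensions of $\sigma$ in the Cantor set ${}^{\omega}2$, and let $\bar\sigma$ be its extension by zeros. Let $B$ be the union of a Bernstein set and the countable set of all points $\bar\sigma$. Then $|B|=\mathfrak c$ and all compact subsets of $B$ are countable. Put $R={}^{\omega}2\setminus B$.

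Start with the level system of Theorem \ref{TTREE} for $\kappa=\omega_1$. Here $|Y|=\mathfrak c$, so there is a one-to-one map $h:Y\to B$. Define a new system $\cS'$ on the same set $Y$ by
$$
P'=\{(p,\sigma):p\in P,\ \sigma\in{}^{\ell(p)}2\},\qquad\ell(p,\sigma)=\ell(p),\qquad S_{(p,\sigma)}=\{x\in S_p:h(x)\in[\sigma]\}.
$$
Each $S_p$ has been divided into finitely many sets of the same level. Therefore $\cS'$ is an $\omega_1$-unbounded level system. Let $X=X(\cS')$, and extend $h$ to $X$ by $h(p,\sigma)=\bar\sigma$. For $x\in Y$ and $k\in\omega$ we have
\begin{equation}\label{EIMG}
h(U_k(x))\subseteq\{h(x)\}\cup\big\{\overline{h(x)\rest m}:m\geq k\big\}.
\end{equation}
The set on the right is a compact subset of $B\cap[h(x)\rest k]$. In particular, $h$ is continuous on $X$.

Let $Z$ be the disjoint union of $X$ and $R$, and put $h(r)=r$ for $r\in R$. Give $Z$ the topology generated by the open subsets of $X$ and the sets $h^{-1}([\sigma])$. Then $X$ is an open subspace of $Z$, the map $h$ is continuous, and the clopen sets $h^{-1}([r\rest k])$ form a local base at $r\in R$. The intersection of this local base is $\{r\}$. By \eqref{EIMG}, the image of each basic subset of $X$ lies in a compact subset of $B$. So no point of $R$ is in the closure of a basic set, and basic sets remain clopen in $Z$. It follows that $Z$ is Hausdorff, zero-dimensional and first countable.\medskip

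\textbf{Claim.} Every open cover of $Z$ has a disjoint open refinement.\medskip

{\it Proof of the Claim.} Let $\mathcal V$ be an open cover. Let $\Sigma$ be the set of all $\sigma$ such that $h^{-1}([\sigma])$ lies in a member of $\mathcal V$, and put $O=\bigcup_{\sigma\in\Sigma}[\sigma]$. Since $R\subseteq O$, the compact set ${}^{\omega}2\setminus O$ is contained in $B$ and hence is countable. As $h$ is one-to-one on $Y$, the set $Y\setminus h^{-1}(O)$ is countable. Consequently $R\cup Y$ is covered by a sequence of clopen sets $C_0,C_1,\dots$, each contained in a member of $\mathcal V$. The points outside $\bigcup_nC_n$ are isolated. Their singletons and the sets $C_n\setminus\bigcup_{i<n}C_i$ form the desired refinement.\medskip

Thus $Z$ is paracompact. Let $\varphi$ be the base assignment on $X$ from Proposition \ref{PMOORE}. Redefine $\varphi(\emptyset)$ to be $\{h^{-1}([\sigma]):\sigma\in{}^{<\omega}2\}$, and put $\varphi(F)=\emptyset$ for finite sets $F$ meeting $R$. For every $A\subseteq Z$, the family $\hat\varphi(A)$ contains a local base at each point of $R$. It also contains one at each point of $X\cap\cl_Z(A)$, because this set equals $\cl_X(A\cap X)$. Hence $\varphi$ is a base assignment of arity $2$ on $Z$, and Proposition \ref{PSMALL} applies. By Proposition \ref{PBAD} the subspace $X$ has no point-countable base, so $Z$ has none.
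\endproof

The implications considered in this paper are collected below.
\begin{displaymath}
\xymatrix@R=1.3pc@C=1pc{
\text{point-countable base}\ar[d] & \\
\text{open (G)}\ar[d]\ar[r] & \text{Collins--Roscoe}\\
\text{base assignment of arity $2$}\ar[d] & \\
\text{strongly monotonically monolithic}\ar[d] & \\
\text{subspaces of density $\leq\omega_1$ have point-countable bases} &
}
\end{displaymath}

\begin{example}
\begin{enumerate}[(a)]
\item The space of Theorem \ref{TMAIN} shows that the second vertical arrow cannot be reversed. In particular, the point-countable base problem has a negative answer if pairs are allowed in place of points. That problem itself asks whether the first arrow can be reversed.

\item If $E$ has a non-reflecting stationary subset, then the last arrow cannot be reversed. The subspaces of density at most $\omega_1$ of such a set are bounded in $\omega_2$, and hence metrizable \cite{hj}. The set has no point-countable base, and each of its points has a neighborhood of cardinality at most $\omega_1$. By Theorem \ref{TLOC}, it is not strongly monotonically monolithic. So the spaces constructed here are of a different kind from the classical consistent counterexample.

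\item A countably closed forcing can add a point-countable base to a Moore space. Take the system $\cS$ from the proof of Theorem \ref{TMAIN} and collapse $\omega_2$ to $\omega_1$ with countable conditions. In the extension $\cS$ is still a level system and $X(\cS)$ has cardinality $\omega_1$. By Propositions \ref{PMOORE} and \ref{PSMALL}, it has a point-countable base there.
\end{enumerate}
\end{example}

Each of our spaces contains a subspace which is not meta-Lindel\"of. A counterexample to the point-countable base problem would be hereditarily meta-Lindel\"of \cite{crr}, so the following is a natural intermediate step.

\begin{question}
Is there a strongly monotonically monolithic, hereditarily meta-Lindel\"of space without a point-countable base?
\end{question}

\end{document}
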